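\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Res}{\mathtt{Res}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\rH}{\widehat{\mathsf H}}
\newcommand{\hK}{\widehat K}
\newcommand{\hs}{\widehat s}
\newcommand{\hw}{\widehat w}
\newcommand{\pp}{\hat p}
\newcommand{\BB}{\mathtt B}
\newcommand{\rat}{\mathrm{rat}}
\DeclareMathOperator*{\res}{res}

\title{A closed formula for the \textit{R}-matrix\\ Calogero--Moser Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chalykh and Matushko obtained commuting $R$-matrix Calogero--Moser Hamiltonians as limits of expressions in Dunkl operators. We evaluate these limits in closed form, in all orders. For the Baxter--Belavin $R$-matrix the answer is a sum over set partitions of products of nested commutators of the classical $r$-matrix. We also remove the assumptions of unitarity and of a simple pole: the construction works for a skew-symmetric solution $R(z,\mu)$ of the associative Yang--Baxter equation exactly when $\partial_zR$ has no pole at $\mu=0$. As applications, we write down all the charges of the Sechin--Zotov chain obtained by freezing, and we answer a question of Chalykh and Matushko. Their additional Hamiltonians are all polynomials in the principal ones if and only if the residue of $R$ at $\mu=0$ is scalar.
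\end{abstract}

\maketitle

\section{Introduction}

This paper is about the higher Hamiltonians of the quantum spin system
\begin{equation}\label{H}
\rH=\sum_{i=1}^n\pp_i^2-2\sum_{i<j}\bigl(g^2\wp(x_i-x_j)+g\hbar\, r'_{ij}\bigr),
\qquad \pp_i=\hbar\frac{\partial}{\partial x_i}.
\end{equation}
Here $r_{ij}=r_{ij}(x_i-x_j)$ is the constant term at $\mu=0$ of a solution $R(z,\mu)$ of the associative Yang--Baxter equation \cite{FK,Pol1},
\begin{equation}\label{AYBE}
R_{12}(z,\mu)R_{23}(z',\mu')=R_{13}(z+z',\mu')R_{12}(z,\mu-\mu')+R_{23}(z',\mu'-\mu)R_{13}(z+z',\mu).
\end{equation}
The model grew out of the Lax pairs of \cite{LOZ,GZ}, and it freezes to the spin chain of \cite{SZ}. Chalykh and Matushko \cite[Propositions 4.1, 4.4]{CM} proved its integrability for skew-symmetric unitary $R$ having a simple pole with constant residue at $\mu=0$. Following \cite{EFMV,C19}, they substitute matrix versions $y_i$ of the elliptic Dunkl operators \cite{BFV} into the classical Hamiltonians $h_\ell(x,p)$, and send the spectral variables $\lambda$ to zero. This gives commuting operators $\rH_1,\dots,\rH_n$ with $\rH=\rH_1^2-2\rH_2$.

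Three points are left open in \cite{CM}. The limit is computed only for $\ell\le3$, and the authors note that no compact general formula is known. The classical limit of $\rH_\ell$ is identified only up to lower Hamiltonians. Finally, the spherical Cherednik algebra supplies additional Hamiltonians. For the Baxter--Belavin matrix these are trivial in the computed examples, and the general case is not decided \cite[Remarks 5.1, 8.6]{CM}.

We settle all three. If $R$ is unitary and $R=\mu^{-1}\Id+r(z)+O(\mu)$, as for the Baxter--Belavin matrix, then
\begin{equation}\label{intro}
\rH(u):=\sum_{\ell=0}^n u^{n-\ell}\,\rH_\ell=\sum_{\pi}\prod_{B\in\pi}\hK_B ,
\end{equation}
where $\rH_0=1$, $\pi$ runs over the set partitions of $\{1,\dots,n\}$, and
\begin{gather*}
\hK_{\{1\}}=u+\pp_1,\qquad \hK_{\{1,2\}}=g^2\wp(x_1-x_2)+g\hbar\,r'_{12},\\
\hK_{\{1,\dots,m\}}=\hbar g^{m-1}\bigl[\dots[[r'_{12},\,r_{13}+r_{23}],\,r_{14}+r_{24}+r_{34}],\dots,r_{1m}+\dots+r_{m-1,m}\bigr]
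\end{gather*}
for $m\ge3$. The other blocks are obtained by relabelling. This is a special case of Theorems \ref{main} and \ref{explicit}. The first of these gives commuting Hamiltonians, together with a formula for them, for every skew-symmetric solution of \eqref{AYBE} such that $\partial_zR$ has no pole at $\mu=0$. That condition is also necessary for the construction. The solution may be degenerate or non-unitary, and its pole may have any order.

The idea is to expand a product of Dunkl operators into connected diagrams, and to recognise the connected part as a noncommutative divided difference. The closest earlier results are the Pieri formulas for Dunkl elements due to Postnikov \cite{Po}, Kirillov and Maeno \cite{KM1,KM2}, and Kirillov \cite{K}. In particular, \cite[Corollary 3.1]{KM1} is the scalar, zero-momentum case of our classical identity \eqref{dual}. We borrow from these papers the sums \eqref{star}, the cyclic relations, and the induction on two adjacent letters. In their setting the squares of the generators $t_{ij}$ are prescribed, and the momenta, when present, pass through $t_{ij}$ up to a central term. Here neither is assumed. The commutators in \eqref{intro} come from the non-central element $\pp_jt_{ij}-t_{ij}\pp_i$.

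Related $R$-matrix identities appear in \cite{Z,MZ2}. Explicit Hamiltonians were known in the scalar case \cite{OS} and for the relativistic model \cite{MZ1}. The recent work \cite{MMZ} extends the $R$-matrix models in another direction, to type $BC_n$ and to external fields.

\medskip

Sections 2 and 3 contain the notation and the lemmas on divided differences. The two main theorems are stated in Section 4 and proved in Sections 5 and 6. Section 7 treats the spin chain, and Section 8 the additional Hamiltonians.

\section{Preliminaries}

\subsection{}
Fix $n\ge2$ and nonzero $g,\hbar\in\C$. Put $[n]=\{1,\dots,n\}$ and $U=(\C^d)^{\otimes n}$. Let $\D_U$ be the algebra of differential operators in $x_1,\dots,x_n$ with meromorphic coefficients in $\operatorname{End}U$. We work in the crossed product $\D_U*S_n$, where $\hw$, for $w\in S_n$, permutes the coordinates and the tensor factors simultaneously. The operators below are polynomials in $\hbar$ and the $\pp_i$. Their classical limit is given by $\pp_i\mapsto p_i$, $\hbar\mapsto0$.

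Coefficients may depend on parameters $\lambda_1,\dots,\lambda_n$, which commute with all $\hw$. An operator is \emph{regular at $\lambda=0$} if its coefficients are holomorphic near $(x,0)$ for generic $x$. We write $x_{ij}=x_i-x_j$ and $\lambda_{ij}=\lambda_i-\lambda_j$. Operators involving disjoint sets of particles commute; we call this \emph{locality}. The symbols $0,1,2,\dots$ will often stand for arbitrary distinct particles.

Define $\Res\colon\D_U*S_n\to\D_U$ by $\sum a_w\hw\mapsto\sum a_w$. Then
\begin{equation}\label{mult}
\Res(ab)=\Res(a)\,\Res(b)
\end{equation}
whenever $b$ commutes with the permutations occurring in $a$. This applies if $b$ is $S_n$-invariant, and also if $a$ and $b$ involve disjoint sets of particles.

\subsection{}
A \emph{solution} is a meromorphic function $R\colon\C^2\to\Mat_d\otimes\Mat_d$ satisfying \eqref{AYBE} and the skew symmetry $R_{21}(-z,-\mu)=-R(z,\mu)$. Put
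\[
\partial R=\partial_zR,\qquad S(z,\mu)=R(z,\mu)R_{21}(-z,\mu)=-R(z,\mu)R(z,-\mu).
\]
A solution is \emph{unitary} if $S=(\wp(\mu)-\wp(z))\Id$, where $\wp(\mu)=\mu^{-2}+O(1)$ is the Weierstrass function or one of its degenerations. It is \emph{weakly regular} if $\partial R$ has no pole along $\mu=0$, that is, if
\begin{equation}\label{exp}
R(z,\mu)=R^-(\mu)+r(z)+O(\mu),\qquad R^-(\mu)=\sum_{k=1}^N c_k\,\mu^{-k},
\end{equation}
with constant tensors $c_k$. The assumptions of \cite{CM} are unitarity and \eqref{exp} with $N=1$.

\subsection{}
Unitary examples include the Baxter--Belavin matrix, the trigonometric solutions of \cite{Pol2}, and the rational ones of \cite{AZ}. The function $\phi(z,\mu)=\sigma(z+\mu)/(\sigma(z)\sigma(\mu))$ is a unitary solution with $d=1$. The solution $\phi P$, with $P$ the flip, leads to the usual spin Calogero--Moser system.

Here are two families of weakly regular solutions that are in general not unitary. The first is $\phi(z,\mu)\rho$, where $\rho$ is the Casimir tensor of a symmetric Frobenius algebra acting on $\C^d$. It is a solution because $\rho=\rho_{21}$ and $\rho_{12}\rho_{23}=\rho_{13}\rho_{12}=\rho_{23}\rho_{13}$. The second is $\phi(z,\mu+J\otimes1-1\otimes J)P$ with $J\ne0$ nilpotent. It has a pole of higher order; compare the solutions attached to semistable bundles in \cite{BH}.

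\section{\textit{R}-matrix Dunkl operators and divided differences}

\subsection{}
Let $R$ be a solution, and abbreviate $R_{ij}=R_{ij}(x_{ij},\lambda_{ij})$, and likewise for $\partial R$ and $S$. The Dunkl operators of \cite{CM} are
\[
y_i=\pp_i+\sum_{j\ne i}t_{ij},\qquad t_{ij}=-gR_{ij}\hs_{ij}.
\]
Skew symmetry and \eqref{AYBE} give
\begin{equation}\label{3T}
t_{ji}=-t_{ij},\qquad t_{ik}t_{jk}=t_{jk}t_{ij}-t_{ij}t_{ik}.
\end{equation}
From the definitions we also have
\begin{equation}\label{two}
t_{ij}^2=g^2S_{ij},\qquad \pp_jt_{ij}-t_{ij}\pp_i=g\hbar\,\partial R_{ij}\,\hs_{ij}.
\end{equation}
Call a family of operators $(X_i)$ \emph{balanced} if $[X_i+X_j,t_{ij}]=0$ for all $i\ne j$. The momenta $\pp_i$ are balanced, and so are scalar functions $f(\lambda_i)$. By \eqref{3T}, $[t_{ik},t_{jk}]=[t_{ik}+t_{jk},t_{ij}]$. Hence, if $(X_i)$ is balanced and $X_i$ involves only the particle $i$, the operators $X_i+\sum_{j\ne i}t_{ij}$ commute. In particular the $y_i$ commute.

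\subsection{}
Let $c=(1,\dots,m)$ be a word in distinct particles. Let $X=(X_j)_{j\in c}$ be operators such that $X_j$ involves no particle of $c$ other than $j$; it may involve particles outside $c$. Define
\begin{equation}\label{D}
D_cX=\sum_{j=1}^m t_{j+1,j}\cdots t_{mj}\;X_j\;t_{1j}\cdots t_{j-1,j}.
\end{equation}
For $t_{ij}=1/\lambda_{ji}$ and $X_j=f(\lambda_j)$ this would be Newton's divided difference. A bullet will mark the index on which $D_c$ acts. The next lemma extends the cyclic relations of \cite{FK,Po} and \cite[Lemmas 3.1, 3.2]{KM1}.

\begin{lemma}\label{dd}
$(1)$ If $j$ immediately follows $i$ in $c$, then
\[
D_cX=(D_{c\setminus i}X)\,t_{ij}-t_{ij}\,(D_{c\setminus j}X).
\]

$(2)$ If $X_jt_{ij}=t_{ij}X_i$ for all $i\ne j$, then $D_cX=0$ for $m\ge2$.

$(3)$ If $X$ is balanced, then $D_cX$ is invariant under rotations of $c$.

$(4)$ If $0\notin c$, then $D_c(t_{\bullet0}^2)=\sum_{j=1}^m t_{j0}t_{j+1,0}\cdots t_{m0}\,t_{10}\cdots t_{j0}$.
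\end{lemma}

\begin{proof}
(1) For $k\ne i,j$, the $k$th term of \eqref{D} contains the adjacent factors $t_{ik}t_{jk}$. Apply \eqref{3T} to them; $t_{ij}$ commutes with all the other factors. This gives the terms with $X_k$ on the right-hand side. The $i$th term of \eqref{D} begins with $-t_{ij}$ and the $j$th ends with $t_{ij}$. They give the two remaining terms.

(2) This follows from (1) by induction.

(3) We have $D_{(1,2)}X-D_{(2,1)}X=[X_1+X_2,t_{12}]$. For $m\ge3$, apply (1) with the pair $2,3$ to both $(1,\dots,m)$ and $(2,\dots,m,1)$, and use induction.

(4) The case $m=1$ is trivial, so it suffices to check that the right-hand side satisfies (1) for the pair $1,2$. The terms with $j\ge3$ are treated as in (1). With $Y=t_{30}\cdots t_{m0}$, the other two are
\[
t_{10}t_{20}Yt_{10}+t_{20}Yt_{10}t_{20}=t_{20}Yt_{20}\,t_{12}-t_{12}\,t_{10}Yt_{10},
\]
by \eqref{3T} and $[t_{12},Y]=0$.
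\end{proof}

For $m=2$, part (4) reads
\begin{equation}\label{cubic}
t_{20}^2t_{12}-t_{12}t_{10}^2=t_{10}t_{20}t_{10}+t_{20}t_{10}t_{20}.
\end{equation}
The right-hand side is symmetric in $1,2$. So the family $t_{\bullet0}^2$ is balanced, a relation that also occurs in \cite{Pol2}.

For balanced $X$ and a nonempty set $B$, put $\Delta_BX=\sum_cD_cX$, summed over the $(|B|-1)!$ cyclic orders on $B$. Let $0\notin B$ and write $B_i=(B\setminus i)\cup0$. Sort the cyclic orders on $B\cup0$ by the predecessor of $0$, or by its successor. Lemma \ref{dd}(1) then gives
\begin{align}
\Delta_{B\cup0}X&=\sum_{i\in B}\bigl((\Delta_{B_i}X)\,t_{i0}-t_{i0}\,\Delta_BX\bigr)\label{reca}\\
&=\sum_{i\in B}\bigl((\Delta_{B}X)\,t_{0i}-t_{0i}\,\Delta_{B_i}X\bigr).\label{recb}
\end{align}
Suppose that $v_{ij}=v_{ji}$ involves only the particles $i,j$ and is balanced in each index. For disjoint $A,A'$, we write $\Delta_A\Delta_{A'}v$ for the result of applying $\Delta_A$ to one index and $\Delta_{A'}$ to the other. The two operations commute by locality.

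\subsection{}
The following lemma takes the place of unitarity.

\begin{lemma}\label{central}
Let $R$ be weakly regular. Then the principal part $S^-$ of $S$ at $\mu=0$ does not depend on $z$. The operators $S^-_{ij}(\lambda_{ij})$ are symmetric in $i,j$, and they commute with each other and with all $\pp_k$ and $t_{kl}$.
\end{lemma}

\begin{proof}
Define a bilinear operation by $(a\otimes b)\circ(a'\otimes b')=aa'b\otimes b'$. Apply the linear map $a\otimes b\otimes c\mapsto ac\otimes b$ to \eqref{AYBE} with $\mu'=\mu-\delta$. Using skew symmetry, we get
\[
R(z,\mu)R_{21}(z',\mu-\delta)=R(z+z',\mu-\delta)\circ R(z,\delta)-R(z+z',\mu)\circ R(-z',\delta).
\]
The constant term at $\delta=0$ is
\[
R(z,\mu)R_{21}(z',\mu)=\sum_{k=1}^N\frac{(-1)^k}{k!}\,\partial_\mu^kR(z+z',\mu)\circ c_k+R(z+z',\mu)\circ\bigl(r(z)-r(-z')\bigr).
\]
Take principal parts at $\mu=0$. On the right this replaces $R(z+z',\mu)$ by $R^-(\mu)$. We may then put $z'=-z$, which gives
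$S^-=\sum_k\frac{(-1)^k}{k!}\,\partial_\mu^kR^-(\mu)\circ c_k$. This is independent of $z$, so it commutes with the momenta. Symmetry in $i,j$ follows from $t_{ij}^2=t_{ji}^2$.

Now consider $[t_{10}^2+t_{20}^2,t_{12}]=0$ as a function of $\lambda_0$, for generic $\lambda_{12}$. Only $t_{10}^2$ has a pole at $\lambda_0=\lambda_1$, and $t_{12}$ does not depend on $\lambda_0$. So every coefficient of $S_{10}^-$ commutes with $t_{12}$. By symmetry, the coefficients of $S^-$ lie in $\mathcal C_0\otimes\mathcal C_0$, where $\mathcal C_0=\{a\in\Mat_d:[a_1,t_{12}]=0\}$. For $a\in\mathcal C_0$, each $a_i$ commutes with all $t_{kl}=-t_{lk}$. Hence it commutes with $t_{kl}^2$ and with its principal part. The lemma follows.
\end{proof}

\subsection{}
For unitary solutions, weak regularity is only a choice of gauge.

\begin{lemma}\label{residue}
Let $R$ be unitary. Then its pole at $\mu=0$ is simple. There is a matrix $A$ such that $e^{-zA_1}Re^{zA_1}$ is a weakly regular unitary solution. If $R$ itself is weakly regular, its residue is
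\[
\rho=\pm\sum_{\alpha,\beta=1}^k e_{\alpha\beta}\otimes e_{\beta\alpha},
\]
where the $e_{\alpha\beta}$ are matrix units of a unital subalgebra $\mathcal C\cong\Mat_k$ of $\Mat_d$, and $a_1R=Ra_2$ for all $a\in\mathcal C$.
\end{lemma}

\begin{proof}
The left-hand side of \eqref{cubic} equals $g^2(\wp(\lambda_{20})-\wp(\lambda_{10}))t_{12}$, and the right-hand side has no pole at $\lambda_1=\lambda_2$. So the pole of $R$ is at most simple. Its residue satisfies $\rho(z)^2=\Id$ and $\rho_{21}(-z)=\rho(z)$.

Let $\mathcal C$ be the algebra of meromorphic matrix functions $a(x)$ with $a_1(x_1)R_{12}=R_{12}a_2(x_2)$. By skew symmetry they also satisfy $a_2(x_2)R_{12}=R_{12}a_1(x_1)$. Since $R$ is invertible, such a function is entire and is determined by its value at one point. Thus $\dim\mathcal C<\infty$. Applying $\partial_{x_1}+\partial_{x_2}$ shows that $\mathcal C$ is stable under $d/dx$.

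The residue of \eqref{AYBE} at $\mu=0$ is $\rho_{12}(x_{12})R_{23}=R_{23}\rho_{13}(x_{13})$. With the symmetry of $\rho$, this gives $\rho(x_{12})\in\mathcal C\otimes\mathcal C$. Conjugation by this element is the flip of $\mathcal C\otimes\mathcal C$. Hence every two-sided ideal $I$ satisfies $I\otimes\mathcal C=\mathcal C\otimes I$, and $\mathcal C$ is simple. So $\mathcal C\cong\Mat_k$, and $\rho^2=\Id$ forces $\rho=\pm\sum e_{\alpha\beta}\otimes e_{\beta\alpha}$. If $\rho$ is constant, so are all elements of $\mathcal C$.

In general, the derivation $d/dx$ of $\mathcal C$ equals $\operatorname{ad}A$ for some $A\in\mathcal C$. Then $A'=[A,A]=0$ and $[A_1+A_2,R]=0$. Conjugation by $\exp(-\sum x_iA_i)$ therefore turns $R$ into the unitary solution $e^{-zA_1}Re^{zA_1}$. Its residue is constant, because $a(x)=e^{xA}a(0)e^{-xA}$ for $a\in\mathcal C$.
\end{proof}

We write $\varkappa=\pm k$, with the sign of $\rho$. Thus $\varkappa=1$ for $\rho=\Id$, and $\varkappa=d$ for $\rho=P$. By the lemma, the weakly regular unitary solutions are exactly those allowed in \cite{CM}.

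\section{\textit{R}-matrix Calogero--Moser Hamiltonians}

\subsection{}
A \emph{matching} $M$ is a set of disjoint pairs in $[n]$, possibly empty. We write $k\notin M$ if $k$ lies in none of the pairs. The classical Calogero--Moser Hamiltonians are given by \cite{OP}
\begin{equation}\label{h}
h(u)=\sum_{\ell=0}^nu^{n-\ell}h_\ell(x,p)=\sum_M\prod_{\{i,j\}\in M}g^2\wp(x_{ij})\prod_{k\notin M}(u+p_k).
\end{equation}
Let $R$ be weakly regular and put $Q=S^-$. If $R$ is unitary, we also allow $Q=\wp\,\Id$. Set
\[
q_{ij}=g^2Q_{ij}(\lambda_{ij}),\qquad v_{ij}=q_{ij}-t_{ij}^2,
\]
and define
\begin{equation}\label{E}
E(u)=\sum_{\ell=0}^nu^{n-\ell}E_\ell=\sum_M\prod_{\{i,j\}\in M}q_{ij}\prod_{k\notin M}(u+y_k).
\end{equation}
By Lemma \ref{central}, all the factors in \eqref{E} commute, and $v$ is balanced in each index. For $Q=\wp\,\Id$ we have $E_\ell=h_\ell(\lambda,y)$, the operator studied in \cite{CM}.

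\begin{theorem}\label{main}
Let $R$ be any weakly regular solution.

$(1)$ We have $E(u)=\sum_\pi\prod_{B\in\pi}K_B$, summed over the set partitions of $[n]$. Here $K_{\{i\}}=u+\pp_i$. For $|B|\ge2$ and any $b\in B$,
\begin{equation}\label{K}
K_B=g\hbar\sum_cD_c\bigl(\partial R_{b\bullet}\,\hs_{b\bullet}\bigr)+\sum_{\{A,A'\}}\Delta_A\Delta_{A'}v,
\end{equation}
where $c$ runs over the orderings of $B\setminus b$, and $\{A,A'\}$ over the partitions of $B$ into two nonempty blocks.

$(2)$ Every $K_B$ is regular at $\lambda=0$. The operators $\rH_\ell=\Res\,E_\ell|_{\lambda=0}$ are $S_n$-invariant and pairwise commute. They are given by \eqref{intro} with $\hK_B=\Res\,K_B|_{\lambda=0}$. In particular, $\rH_\ell$ is the elementary symmetric polynomial $\sigma_\ell(\pp)$ plus terms of order at most $\ell-2$.

$(3)$ Let $R$ be unitary and $Q=\wp\,\Id$. Then the second sum in \eqref{K} equals $g^2\wp(x_{ij})$ for $B=\{i,j\}$ and vanishes for $|B|\ge3$. The classical Dunkl operators $y^{\mathrm c}$ therefore satisfy
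\begin{equation}\label{dual}
h_\ell(\lambda,y^{\mathrm c})=h_\ell(x,p),\qquad \ell=1,\dots,n.
\end{equation}
\end{theorem}

The proof is in Section \ref{proof1}. Since part (1) holds for all $\lambda$, it also makes the spectral deformation of \cite[Section 8]{CM} explicit.

\subsection{}
In the setting of \cite{CM}, the value at $\lambda=0$ has a shorter form. For $Y=\sum a\otimes b$, define the \emph{cyclic product}
\[
\langle Z^{(1)}_{12}\cdots Z^{(m-1)}_{m-1,m}\,Y_{m1}\rangle=\sum b_1\,Z^{(1)}_{12}\cdots Z^{(m-1)}_{m-1,m}\,a_m .
\]
In each tensor slot, the factor from the incoming edge of the cycle stands to the left of the factor from the outgoing edge. So the cyclic product is invariant under rotation.

\begin{theorem}\label{explicit}
Let $R$ be unitary and weakly regular, with residue $\rho$, and let $Q=\wp\,\Id$. Then $\hK_{\{i,j\}}=g^2\wp(x_{ij})+g\hbar\,C_{\{i,j\}}$, and $\hK_B=\hbar g^{|B|-1}C_B$ for $|B|\ge3$, where
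\begin{equation}\label{C1}
C_B=\frac1\varkappa\sum\res_{\mu=0}\bigl\langle R_{b_1b_2}(x_{b_1b_2},\mu)\cdots R_{b_{m-1}b_m}(x_{b_{m-1}b_m},\mu)\,\partial R_{b_mb_1}(x_{b_mb_1},\mu)\bigr\rangle .
\end{equation}
The sum is over the orderings $(b_1,\dots,b_m)$ of $B$ with a fixed first element. If $\rho=\Id$, then for any single ordering of $B$,
\begin{equation}\label{C2}
C_B=\Bigl[\dots\bigl[r'_{b_1b_2},\,r_{b_1b_3}+r_{b_2b_3}\bigr],\dots,\sum_{j<m}r_{b_jb_m}\Bigr].
\end{equation}
\end{theorem}

The proof is in Section \ref{proof2}.

\subsection{}
For $\ell=2,3$, formula \eqref{C2} returns the operators computed in \cite{CM}. For $n=\ell=4$, put $w_{ij}=g^2\wp(x_{ij})+g\hbar\,r'_{ij}$. Then
\begin{align*}
\rH_4={}&\pp_1\pp_2\pp_3\pp_4+\sum w_{ij}\pp_k\pp_l+\sum w_{ij}w_{kl}+\hbar g^2\sum[r'_{ij},r_{ik}+r_{jk}]\,\pp_l\\
&+\hbar g^3\bigl[[r'_{12},r_{13}+r_{23}],\,r_{14}+r_{24}+r_{34}\bigr],
\end{align*}
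where the sums have $6$, $3$ and $4$ terms. For $d=1$ the commutators vanish, and we recover the scalar Hamiltonians of \cite{OS}. For the solution $\phi\rho$ attached to a Frobenius algebra, Theorem \ref{main} gives $n$ commuting integrals of
\[
\sum_i\pp_i^2-2g\sum_{i<j}\wp(x_{ij})\,\rho_{ij}(g\rho_{ij}-\hbar).
\]

\begin{remark}
The hypotheses of Theorem \ref{main} are sharp for this construction. For an arbitrary solution, Proposition \ref{identity} below with $q=0$ gives
\[
\sigma_2(y)=\sigma_2(\pp)+\sum_{i<j}\bigl(g\hbar\,\partial R_{ij}\hs_{ij}-g^2S_{ij}\bigr).
\]
A counterterm in $\D_U$ does not change the coefficient of $\hs_{ij}$. It can therefore make $\sigma_2(y)$ regular at $\lambda=0$ only if $R$ is weakly regular. The same formula shows that \eqref{dual} for $n=\ell=2$ is equivalent to unitarity.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof1}

\subsection{}
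For $0\notin B$ put
\begin{equation}\label{star}
T_0(B)=\sum t_{b_10}\cdots t_{b_m0},\qquad T_0(\varnothing)=1,
\end{equation}
summed over the orderings of $B$. Fix a total order on the particles. The \emph{weight} of a set of arrows $k\to f(k)$ with distinct sources is the product of the $t_{k f(k)}$ in increasing order of $k$.

\begin{lemma}\label{tree}
The total weight of the trees on $B\cup0$ with all arrows directed towards $0$ is $T_0(B)$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. Let $1$ be the least element of $B$, and $B'=B\setminus1$. Deleting the arrow from $1$ leaves a tree rooted at $0$ and a tree rooted at $1$. So the total weight is
\begin{equation}\label{treesum}
\sum_{A\sqcup A'=B'}\Bigl(t_{10}+\sum_{j\in A}t_{1j}\Bigr)T_0(A)\,T_1(A').
\end{equation}
Take central variables $\xi_j$, $j\in B'$, with $\xi_j^2=0$. The elements $\alpha=\sum\xi_jt_{j0}$ and $\beta=\sum\xi_jt_{j1}$ commute. The generating functions of $T_0$ and $T_1$ are $F=(1-\alpha)^{-1}$ and $G=(1-\beta)^{-1}$.

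In \eqref{treesum}, move $t_{1j}$ to the right until it meets $t_{j0}$, and use $t_{1j}t_{j0}=t_{j0}t_{10}-t_{10}t_{j1}$. This shows that \eqref{treesum} is the coefficient of $\prod_j\xi_j$ in
\[
t_{10}FG+F(\alpha t_{10}-t_{10}\beta)FG=Ft_{10}(1-\beta)FG=Ft_{10}F.
\]
That coefficient is $T_0(B)$.
\end{proof}

\subsection{}
We prove the expansion in a form that will also be needed in Section \ref{add}.

\begin{prop}\label{identity}
Let $R$ be any solution. Let $(X_i)$ be balanced, with $X_i$ involving only the particle $i$. Let $q_{ij}=q_{ji}$ involve only $i,j$ and commute with all $X_k$, $t_{kl}$, $q_{kl}$. Put $v_{ij}=q_{ij}-t_{ij}^2$, and for $I\subset[n]$ put
\[
E_I=\sum_{M\text{ in }I}\ \prod_{\{i,j\}\in M}q_{ij}\prod_{k\in I,\ k\notin M}\Bigl(X_k+\sum_{j\in I\setminus k}t_{kj}\Bigr).
\]
Then $E_I=\sum_\pi\prod_{B\in\pi}K_B$, summed over the set partitions of $I$, where
\begin{equation}\label{Kgen}
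K_B=\Delta_BX+V_B,\qquad V_B=\sum_{\{A,A'\}}\Delta_A\Delta_{A'}v .
\end{equation}
\end{prop}

\begin{proof}
Put $t_{kk}=X_k$ and expand $E_I$ in the chosen order. The terms are indexed by \emph{diagrams} on $I$. A diagram consists of a matching and of one arrow from each unmatched vertex, loops being allowed. An edge of the matching has weight $q_{ij}$. By locality, the weight of a diagram is the product of the weights of its connected components. Hence $E_I=\sum_\pi\prod K_B$, where $K_B$ is the total weight of the connected diagrams on $B$. The $E_I$ do not depend on the order, so by induction neither do the $K_B$. It remains to prove \eqref{Kgen} for these $K_B$.

Take a connected diagram on $B\cup0$, with $0$ first in the order. Delete the arrow from $0$, or the matching edge at $0$. Let $C\subset B$ be the set of vertices from which a path of arrows leads to $0$, and let $A=B\setminus C$. Then $C\cup0$ is a connected component of what remains, and it is a tree rooted at $0$. There are three cases, whose total weights are given by Lemma \ref{tree}.
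\begin{itemize}
\item The set $A$ is empty. The weight is $\bigl(X_0+\sum_{i\in B}t_{0i}\bigr)T_0(B)$.
\item We deleted an arrow $0\to i$ with $i\in A$. Then $A$ carries an arbitrary connected diagram, and the weight is $t_{0i}K_AT_0(C)$.
\item We deleted an edge $\{0,i\}$. Then $A$ carries a tree rooted at $i$, and the weight is $q_{i0}T_i(A\setminus i)T_0(C)$.
\end{itemize}
In the first case, cut each word of $t_{0i}T_0(B)$ just after the letter $t_{i0}$ of $T_0(B)$. Adding the three cases, we get
\begin{equation}\label{GT}
K_{B\cup0}=\sum_{A\sqcup C=B}G_A\,T_0(C),
\end{equation}
where $G_\varnothing=X_0$ and, for nonempty $A$,
\[
G_A=-\sum_{i\in A}t_{i0}K_A+\sum_{i\in A}\bigl(q_{i0}T_i(A\setminus i)-t_{i0}T_0(A\setminus i)\,t_{i0}\bigr).
\]
By \eqref{D} and Lemma \ref{dd}(4), the last sum is $\Delta_Av_{\bullet0}$. For nonempty $C$ we have $T_0(C)=\sum_{i\in C}T_0(C\setminus i)t_{i0}$. So, for nonempty $B$, \eqref{GT} becomes
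\begin{equation}\label{rec}
K_{B\cup0}=\sum_{i\in B}\bigl(K_{B_i}t_{i0}-t_{i0}K_B\bigr)+\Delta_Bv_{\bullet0}.
\end{equation}
Together with $K_{\{i\}}=X_i$, this determines all the $K_B$.

By \eqref{reca}, $\Delta_BX$ solves \eqref{rec} without its last term. Next,
\[
V_{B\cup0}=\sum_{\varnothing\ne A\subset B}\Delta_A\Delta_{(B\setminus A)\cup0}\,v .
\]
The term $A=B$ is $\Delta_Bv_{\bullet0}$. In the other terms apply \eqref{reca} to the second operation. For fixed $i$, the sum over $A\not\ni i$ is $V_{B_i}t_{i0}-t_{i0}V_B$. Hence $\Delta_BX+V_B$ solves \eqref{rec}, and it equals $X_i$ for $B=\{i\}$.
\end{proof}

\subsection{}\label{regul}
\textit{Proof of part (1).} Take $X_i=u+\pp_i$ and $c=(1,\dots,m)$ with $m\ge2$. In the terms $j\ge2$ of \eqref{D}, substitute $X_jt_{1j}=t_{1j}X_1+g\hbar\,\partial R_{1j}\hs_{1j}$ from \eqref{two}. This gives
\[
D_cX=(D_c1)\,X_1+g\hbar\,D_{(2,\dots,m)}\bigl(\partial R_{1\bullet}\hs_{1\bullet}\bigr),
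\]
and $D_c1=0$ by Lemma \ref{dd}(2). Start each cyclic order on $B$ at $b$. Then \eqref{Kgen} becomes \eqref{K}.

\smallskip
\textit{Proof of part (2).} For generic $x$ and small $\lambda$, the only possible poles of $K_B$ lie on the hyperplanes $\lambda_i=\lambda_j$ with $i,j\in B$. It suffices to exclude a pole on $\lambda_1=\lambda_2$, and we use induction on $|B|$. The operator $K_{\{1,2\}}=g\hbar\,\partial R_{12}\hs_{12}+v_{12}$ has no such pole, by weak regularity and the choice of $Q$.

For a larger set, apply \eqref{rec} with $0\notin\{1,2\}$. The $t_{i0}$ have no pole on $\lambda_1=\lambda_2$, so only $\Delta_Bv_{\bullet0}$ needs attention. Apply \eqref{reca} to it repeatedly, always singling out a particle other than $1,2$. This reduces the question to
\[
\Delta_{\{1,2\}}v_{\bullet0}=v_{20}t_{12}-t_{12}v_{10}.
\]
If $Q=\wp\,\Id$, then $v_{i0}=g^2\wp(x_{i0})$ and this expression is zero. Let $Q=S^-$. Fix a small $\varepsilon$ and let all $|\lambda_i|<\varepsilon$. Cauchy's formula gives
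\[
v_{i0}=-\frac1{2\pi\mathrm i}\oint_{|\zeta|=\varepsilon}t_{i0}^2\big|_{\lambda_0=\zeta}\,\frac{d\zeta}{\zeta-\lambda_0}.
\]
Indeed, the principal part contributes a rational function that is $O(\zeta^{-2})$ at infinity and has all its poles inside the contour. By \eqref{cubic},
\[
v_{20}t_{12}-t_{12}v_{10}=-\frac1{2\pi\mathrm i}\oint_{|\zeta|=\varepsilon}\bigl(t_{10}t_{20}t_{10}+t_{20}t_{10}t_{20}\bigr)\big|_{\lambda_0=\zeta}\,\frac{d\zeta}{\zeta-\lambda_0}.
\]
The right-hand side is holomorphic for $|\lambda_i|<\varepsilon$. This proves regularity.

The $E_\ell$ commute, and conjugating $E_\ell$ by $\hw$ amounts to permuting the $\lambda_i$. So the $E_\ell|_{\lambda=0}$ are commuting invariant operators. The remaining claims follow from \eqref{mult}, since $K_B$ contains no momenta when $|B|\ge2$.

\smallskip
\textit{Proof of part (3).} Here $v_{ij}=g^2\wp(x_{ij})$, so $v_{jk}t_{ij}=t_{ij}v_{ik}$. By Lemma \ref{dd}(2), $\Delta_A\Delta_{A'}v=0$ unless $|A|=|A'|=1$. In the classical limit only blocks of size one and two remain, and their sum is \eqref{h}. \qed

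\section{Proof of Theorem \ref{explicit}}\label{proof2}

By Theorem \ref{main}(3), we only have to evaluate the first sum in \eqref{K}, which is $\Delta_B\pp$.

\subsection{}
Take $b=1$ and $c=(2,\dots,m)$. In the $j$th term of $D_c(\partial R_{1\bullet}\hs_{1\bullet})$, write $t_{kj}=gR_{jk}\hs_{jk}$ and $\partial R_{1j}=\partial R_{j1}$. Move the permutations to the right and apply $\Res$. The result is $g^{m-2}W_j$, where
\[
W_j=R_{j,j+1}(\lambda_{j,j+1})\cdots R_{m-1,m}(\lambda_{jm})\,\partial R_{m1}(\lambda_{j1})\,R_{12}(\lambda_{j2})\cdots R_{j-2,j-1}(\lambda_{j,j-1}).
\]
Here and below $R_{kl}(\mu)$ means $R_{kl}(x_{kl},\mu)$. Consider
\[
F(\mu)=\bigl\langle R_{12}(\mu-\lambda_2)\cdots R_{m-1,m}(\mu-\lambda_m)\,\partial R_{m1}(\mu-\lambda_1)\bigr\rangle .
\]
For small generic $\lambda$, its only poles near $\mu=0$ are simple poles at $\lambda_2,\dots,\lambda_m$. Write $\rho=\sum a\otimes b$ with $a,b\in\mathcal C$. By rotation invariance, the residue at $\lambda_j$ is $\sum b_jW_ja_{j-1}$.

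By Lemma \ref{residue}, $R_{kl}a_l=a_kR_{kl}$, and the same holds for $\partial R$. Hence $W_ja_{j-1}=a_jW_j$. Since $\sum ba=\varkappa\,\Id$, the residue is $\varkappa W_j$. Therefore
\[
\sum_{j=2}^mW_j=\frac1{2\pi\mathrm i\varkappa}\oint_{|\mu|=\varepsilon}F(\mu)\,d\mu .
\]
Putting $\lambda=0$ and summing over $c$ gives \eqref{C1}.

\subsection{}
Now let $\rho=\Id$. Let $X_i=\pp_i$, or $X_i=\lambda_i^a$ with an integer $a\ge0$. In both cases $\Delta_{\{1,2\}}X$ is regular at $\lambda=0$. By \eqref{reca}, so is every $\Delta_BX$, as in Section \ref{regul}. For small $\mu$ put
\[
k_B(\mu)=\Res\,\Delta_BX\big|_{\lambda=(\mu,\dots,\mu)} .
\]
Write $\Delta_B$ for $\Delta_BX$. The $i$th term of \eqref{recb} is
\[
-g\bigl(\Delta_B\,R_{0i}-R_{0i}\,\Delta_B|_{\lambda_i\to\lambda_0}\bigr)\hs_{0i}.
\]
Since $R_{0i}=\lambda_{0i}^{-1}+r_{0i}+O(\lambda_{0i})$, its value at $\lambda_0=\lambda_i$ is $g(\partial_{\lambda_i}\Delta_B+[r_{0i},\Delta_B])\hs_{0i}$. Apply $\Res$ and sum over $i$. The operator $\sum_{i\in B}r_{0i}=-\sum_{i\in B}r_{i0}$ commutes with the permutations of $B$. So \eqref{mult} gives
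\[
k_{B\cup0}=g\,\partial_\mu k_B+g\Bigl[k_B,\sum_{i\in B}r_{i0}\Bigr].
\]
For $X=\pp$ nothing depends on $\mu$, and $k_{\{1,2\}}=g\hbar\,r'_{12}$. This proves \eqref{C2}. \qed

For $X_i=\lambda_i^a$, the same recursion gives $k_B=(g\partial_\mu)^{|B|-1}\mu^a$. In particular,
\begin{equation}\label{power}
\Res\,\Delta_B(\lambda_\bullet^a)\big|_{\lambda=0}=g^a\,a!\;\delta_{|B|,a+1}\,\Id .
\end{equation}

\section{Spin chain from freezing}

Keep the assumptions of Theorem \ref{explicit}. Let $\omega$ be a period of $\wp$, and put $x_i^*=i\omega/n$. Assume that $\wp$ and the Laurent coefficients of $R$ at $\mu=0$ are regular at all $x^*_{ij}$, $i\ne j$. Define
\[
\mathcal T(u)=\sum_{|B|\ge2}g^{|B|-1}C_B(x^*)\sum_{M\text{ in }[n]\setminus B}u^{\,n-|B|-2|M|}\prod_{\{i,j\}\in M}g^2\wp(x^*_{ij}).
\]

\begin{prop}
We have $[\mathcal T(u),\mathcal T(u')]=0$ for all $u,u'$. Up to an additive scalar, the coefficient of $u^{n-\ell}$ in $\mathcal T(u)$ is the charge $\mathcal H_\ell$ of \cite[Section 7]{CM}.
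\end{prop}

\begin{proof}
We follow the freezing argument of \cite{C24}. With momenta placed on the right, the symbol of $\rH(u)$ is $h(u)+\hbar A(u)+O(\hbar^2)$. By \eqref{intro}, $\mathcal T(u)$ is the value of $A(u)$ at $(x^*,0)$. The charges in \cite{CM} are defined by first subtracting a scalar quantisation of $h_\ell$, which changes $A(u)$ by a scalar. This proves the second claim.

The $\hbar^2$-term of $[\rH(u),\rH(u')]=0$ says that
\[
[A(u),A(u')]+\{h(u),A(u')\}-\{h(u'),A(u)\}
\]
is scalar. The function $h(u)$ is symmetric, periodic and translation invariant. By cyclic symmetry, its differential at $(x^*,0)$ is a multiple of $\sum dp_i$. Since $A$ is translation invariant, both Poisson brackets vanish there. So $[\mathcal T(u),\mathcal T(u')]$ is scalar. It has zero trace, and hence it vanishes.
\end{proof}

For the Baxter--Belavin matrix, $\mathcal T(u)$ with \eqref{C2} is an explicit transfer matrix for the chain of \cite{SZ}.

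\section{Additional Hamiltonians}\label{add}

Let $\BB_g$ be the classical rational spherical Cherednik algebra of $S_n$, realised by symmetric functions of $(x,p)$ that are polynomial in $p$. We use three standard facts \cite{EG}; see also \cite[Section 2.5]{C24}.
\begin{itemize}
\item The algebra $\BB_g$ is closed under the Poisson bracket.
\item It contains the symmetric polynomials in $x$, and the symmetric polynomials in the classical rational Dunkl operators.
\item The terms of top degree in $p$ of its elements lie in $\C[x,p]^{S_n}$.
\end{itemize}
The additional Hamiltonians of \cite[Remark 5.1]{CM} are $\mathsf L_f=\Res\,f(\lambda,y)|_{\lambda=0}$ for $f\in\BB_g$. The map $f\mapsto\mathsf L_f$ is an algebra homomorphism by \eqref{mult}.

\begin{theorem}
Keep the assumptions of Theorem \ref{explicit}. If $\rho=\pm\Id$, in particular for the Baxter--Belavin matrix, then
\[
\{\mathsf L_f:f\in\BB_g\}=\C[\rH_1,\dots,\rH_n].
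\]
For any other residue, some $\mathsf L_f$ is not a polynomial in $\rH_1,\dots,\rH_n$.
\end{theorem}

\begin{proof}
We first find generators of $\BB_g$. Let $h^\rat(u)$ be \eqref{h} with $\wp(z)$ replaced by $z^{-2}$. Theorem \ref{main}(1) for $d=1$ and $R=1/z$, together with Lemma \ref{dd}(2), identifies $h^\rat_\ell$ with $\sigma_\ell$ of the classical rational Dunkl operators. So $\BB_g$ contains the coefficients of $h^\rat(u)$ and of
\[
f_a(u)=\frac1{a+1}\Bigl\{h^\rat(u),\sum_ix_i^{a+1}\Bigr\}=\sum_ix_i^a\,\partial_{p_i}h^\rat(u),\qquad a\ge0.
\]
Their top terms are $\sigma_\ell(p)$ and $\sum_ix_i^a\sum_{b=0}^{\ell}(-p_i)^b\sigma_{\ell-b}(p)$, the latter for $\ell<n$. These generate all the sums $\sum_ix_i^ap_i^b$, and hence $\C[x,p]^{S_n}$ by Weyl's theorem. By induction on the degree in $p$, the coefficients of $h^\rat(u)$ and the $f_a(u)$ generate $\BB_g$.

These generators depend only on $g^2$, and the substitution $(R,g)\mapsto(-R,-g)$ preserves the $y_i$. So in the case $\rho=\pm\Id$ we may assume $\rho=\Id$. Then $S^-=\mu^{-2}\Id$, and $h^\rat(u)$ evaluated at $(\lambda,y)$ is \eqref{E} with $Q=S^-$. Let $\rH^\rat(u)$ be the resulting generating function of Hamiltonians.

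Apply Proposition \ref{identity} to $X_i=u+\pp_i+\epsilon\lambda_i^a$ and differentiate at $\epsilon=0$. This shows that $f_a(u)$ evaluated at $(\lambda,y)$ is $\sum_B\Delta_B(\lambda^a_\bullet)\,E_{[n]\setminus B}$. Only singleton blocks contain $u$, so
\begin{equation}\label{der}
\sum_{|B|=k}E_{[n]\setminus B}=\frac1{k!}\,\partial_u^kE(u)
\end{equation}
for either choice of $Q$. Now \eqref{power} gives
\[
\mathsf L_{f_a(u)}=\frac{g^a}{a+1}\,\partial_u^{a+1}\rH^\rat(u).
\]
Thus the $\mathsf L_f$ form the algebra generated by the coefficients of $\rH^\rat(u)$.

It remains to compare $\rH^\rat(u)$ with $\rH(u)$. Passing from $Q=\wp\,\Id$ to $Q=S^-$ adds to $v_{ij}$ the scalar $g^2(\lambda_{ij}^{-2}-\wp(\lambda_{ij}))$, which is holomorphic at $\lambda=0$. Expand it in powers of $\lambda_i,\lambda_j$. Each term of $\Delta_A\Delta_{A'}$ in \eqref{K} has $|B|-2$ factors $t$. So the Taylor remainder of order $|B|-1$ contributes zero as $\lambda\to0$ along a generic line. By \eqref{power}, the other terms add to $\hK_B$ a scalar $\gamma_{|B|}$ that depends only on $|B|$. With \eqref{der} we obtain
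\[
\rH^\rat(u)=\exp\Bigl(\sum_{k=2}^n\frac{\gamma_k}{k!}\,\partial_u^k\Bigr)\rH(u).
\]
This change of generators is unitriangular, which proves the first claim.

Finally let $\rho\ne\pm\Id$, so that $k\ge2$ in Lemma \ref{residue}. For $f=\sum x_ip_i\in\BB_g$ we have $\mathsf L_f=-g\sum_{i<j}\rho_{ij}$. Up to a factor, this is the sum of the transpositions acting on a tensor factor $(\C^k)^{\otimes n}$ of $U$. It has order zero and is not scalar. On the other hand, the symbols $\sigma_\ell(p)$ are algebraically independent, so every nonconstant polynomial in the $\rH_\ell$ has positive order.
\end{proof}

\end{document}
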